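# Suitable weak solutions to the Hall-MHD equations whose singular sets have positive Lebesgue measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interior regularity of the three-dimensional Hall-MHD equations with viscosity and resistivity $(-\Delta)^\alpha$. For every $\alpha\in(\frac12,1)$ we show that local partial regularity of Caffarelli–Kohn–Nirenberg type is false. Given a ball $\Omega$ and a compact nowhere dense set of times $K$, we construct a Leray–Hopf solution which has arbitrarily small energy, satisfies the local energy equality, feels no force in $\Omega$, and is singular at every point of $\Omega\times K$. For the standard system, $\alpha=1$, we obtain the same singular set for a solution with bounded energy and $\nabla B$ in weak $L^2$. The singularities are carried into $\Omega$ by thin current filaments which propel themselves through the Hall term.

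## 1. Introduction

### 1.1. Background and main result

Let $\Lambda=(-\Delta)^{1/2}$. We consider the Hall-MHD system on $\mathbb R^3$,

$$
\begin{cases}
\partial_tu+\Lambda^{2\alpha}u+\operatorname{div}(u\otimes u-B\otimes B)+\nabla p=f,\\
\partial_tB+\Lambda^{2\alpha}B+\nabla\times(B\times u)+\nabla\times\operatorname{div}(B\otimes B)=\nabla\times g,\\
\operatorname{div}u=\operatorname{div}B=0.
\end{cases}\tag{1.1}
$$

The standard model is $\alpha=1$, for which global weak solutions were constructed in [1]. The resistivity is strong enough for local well-posedness as soon as $\alpha>\frac12$ [8].

Without the Hall term, solutions which obey the local energy inequality have small singular sets. For the Navier–Stokes equations this is the theorem of Caffarelli, Kohn and Nirenberg [7], extended to MHD by He and Xin [15]. For $\frac34<\alpha<1$ the singular set has dimension at most $5-4\alpha$, by Tang and Yu [22] for Navier–Stokes and by Ren, Wang and Wu [21] for MHD. See [12] for hyperdissipation. All these theorems are deduced from local regularity criteria.

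For the Hall-MHD system, Chae and Wolf proved partial regularity for steady solutions [10] and for solutions depending on two space variables [11]. In [11] they left the three-dimensional time-dependent case open. Jung and Shin [16] recently obtained eventual regularity of $B+\nabla\times u$.

In another direction, non-unique weak solutions were studied by Dai [13] and by Peng and Wang [20]. Following Buckmaster, Colombo and Vicol [6], the paper [20] constructs, for $1<\alpha<\frac54$, solutions outside the Leray–Hopf class whose singular times have Hausdorff dimension less than one. This leaves open whether the energy laws themselves force the singular set of a Hall-MHD flow to be small. We show that they do not when $\alpha<1$.

**Definition 1.1.** A *weak solution* of (1.1) on $[0,T]$ is a pair of divergence-free fields $(u,B)\in C_w([0,T];L^2)$ which satisfies (1.1) in distributions.

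It is *suitable* if
$$
(u,B)\in C_tL^2\cap L^2_tH^\alpha\cap L^4_{t,x},\qquad p\in L^2_tL^2_{\rm loc},\qquad \|B\|_{L^\infty}\|B\|_{H^{1/2}}^2\in L^1_t,
$$
and if, with $e=\frac12(|u|^2+|B|^2)$,

$$
\begin{aligned}
\Big[\int e\varphi\Big]_s^t&+\int_s^t\!\!\int \Lambda^\alpha u\cdot\Lambda^\alpha(\varphi u)+\Lambda^\alpha B\cdot\Lambda^\alpha(\varphi B)
+\int_s^t\big\langle\nabla\times B,\,B\times(\nabla\varphi\times B)\big\rangle\\
&=\int_s^t\!\!\int e\,\partial_t\varphi+\big((e+p)u-(u\cdot B)B\big)\cdot\nabla\varphi+\varphi\,\big(f\cdot u+(\nabla\times g)\cdot B\big)
\end{aligned}\tag{1.2}
$$

for all $0\le s<t\le T$, both for $\varphi\in C_c^\infty(\mathbb R^3\times[0,T])$ and for $\varphi\equiv1$.

A point $(x_0,t_0)$ is *singular* if $B$ is essentially unbounded on $\{|x-x_0|<\delta\}\times(t_0-\delta,t_0)$ for every small $\delta>0$.

The bracket in (1.2) is the pairing of $H^{-1/2}$ with $H^{1/2}$. It is bounded by $C_\varphi\|B\|_{L^\infty}\|B\|^2_{H^{1/2}}$. This notion of suitability asks for more than the usual one, which only strengthens a counterexample. In particular, suitable solutions are Leray–Hopf solutions.

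In both theorems below, $\Omega\subset\mathbb R^3$ is any open ball and $K\subset(0,T]$ is any nonempty compact set with empty interior.

**Theorem 1.2 (Main result).** *Let $\frac12<\alpha<1$ and $\varepsilon>0$. There are forces $f,g\in L^2_tL^2\cap L^1_tH^1$ which vanish on $\Omega\times[0,T]$, and a suitable weak solution $(u,B)$ of (1.1) with zero initial data, such that:*

1. $\|(u,B)\|_{L^\infty_tL^2\cap L^2_tH^\alpha}+\|(f,g)\|_{L^2_tL^2\cap L^1_tH^1}\le\varepsilon$;
2. *$u,B,f,g$ are smooth on $\mathbb R^3\times([0,T]\setminus K)$;*
3. *every point of $\Omega\times K$ is singular.*

Taking for $K$ a Cantor set of measure close to $T$, the singular set fills an arbitrarily large proportion of the force-free cylinder $\Omega\times(0,T)$.

**Theorem 1.3 (The standard system).** *Let $\alpha=1$. There are forces $f,g\in L^1_tL^2$ which vanish on $\Omega\times[0,T]$, and a weak solution of (1.1) with zero initial data, such that conclusions 2 and 3 above hold and*
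$$
\sup_{0\le t\le T}\big(\|u(t)\|_{H^1}+\|B(t)\|_{L^2}\big)+\|\nabla B\|_{L^{2,\infty}(\Omega\times(0,T))}\le C(\Omega).
$$

With $K=\{T\}$, this gives a classical solution of the unforced viscous and resistive Hall-MHD equations in $\Omega\times[0,T)$. It starts from rest, has bounded energy, and blows up at every point of $\Omega$ at time $T$.

**Remark 1.4 (Scope).** These are theorems about interior regularity. The forces act outside $\Omega$ and are not smooth at the times in $K$, so we do not prove blow-up for the unforced Cauchy problem. For $\alpha=1$ we reach $\nabla B\in L^{2,\infty}$ but not $\nabla B\in L^2$. Thus the problem of [11] remains open for the full Laplacian with finite dissipation. The construction does not apply when $\alpha>1$.

### 1.2. New ingredients of the proof

For an azimuthal field $B=-r\,w(r,z)\,e_\theta$, the Hall term becomes the Burgers nonlinearity $\partial_z(w^2)$. This is classical [17, 1] and underlies the non-resistive blow-up of Chae and Weng [9]. With resistivity, the Cauchy problem in this class is globally regular (see [14] for $\alpha=1$).

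Our observation is that the class has no *local* regularity theory, because the Burgers speed is of order $|B|/r$. A filament of radius $\rho$ survives for a time $\rho^{2\alpha}$. It advances a distance of order one in that time if $w\sim\rho^{-2\alpha}$. Then
$$
|B|\sim\rho^{1-2\alpha},\qquad \|B\|_{L^2}^2\sim\rho^{4-4\alpha}.
$$
As $\rho\to0$ the amplitude diverges when $\alpha>\frac12$. The energy tends to zero when $\alpha<1$ and stays bounded when $\alpha=1$.

The idea of bringing a concentrated structure into a domain before it can diffuse was used by Albritton and Dong [2] for passive scalars with a prescribed drift. Here the drift has to be produced by the solution itself.

Two further ingredients are needed. First, we handle the fluid by working where $B+\nabla\times u=0$. The special role of this combination is well known [11, 4]. Second, a singular set of positive measure requires filaments with different axes, and each would destroy the symmetry of the next. We therefore erase each filament exactly, by a force supported outside $\Omega$. This step is a nonlinear version of the Lebeau–Robbiano iteration [19]; see [3] for the linear fractional case.

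## 2. Outline of the proof

From now on $\frac12<\alpha\le1$.

### 2.1. Reduction and main proposition

Let $\mathbb P$ be the Leray projection. We solve

$$
\partial_tu+\Lambda^{2\alpha}u+Q(u)=\mathbb Pf,\qquad Q(u):=\mathbb P(u\cdot\nabla u-\omega\cdot\nabla\omega),\qquad\omega:=\nabla\times u,\tag{2.1}
$$

with $\operatorname{div}u=0$. If $u$ solves (2.1), then $u$ and $B=-\omega$ solve (1.1) with $g=-f$. Indeed, the second equation of (1.1) is then minus the curl of the first. The pressure is

$$
p=\Delta^{-1}\operatorname{div}f-\Delta^{-1}\operatorname{div}\operatorname{div}(u\otimes u-\omega\otimes\omega).\tag{2.2}
$$

We measure a solution by a strong and a weak quantity:

$$
\begin{aligned}
\mathcal E&=\|u\|_{L^\infty_tH^1}^2+\|f\|_{L^1_tH^1}^2+\int\Big(\|u\|_{H^{1+\alpha}}^2+\|\omega\|_{L^4}^4+\|\omega\|_{L^\infty}\|\omega\|_{H^{1/2}}^2+\|f\|_{L^2}^2\Big)dt,\\
\mathcal W&=\|u\|_{L^\infty_tL^2}+\|\omega\|_{L^1_tH^\alpha}+\|f\|_{L^1_tL^2}.
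\end{aligned}
$$

We write $H^\infty=\bigcap_kH^k$. Below, *smooth* means $C^\infty$ in time with values in $H^\infty$.

**Proposition 2.1 (Main proposition).** *Let $x_0\in\Omega$, let $I$ be a compact interval of positive length, and let $0<\delta<1$. There is a smooth solution $(u,f)$ of (2.1) on $\mathbb R^3\times\mathbb R$ which vanishes for $t\notin I$, has $f=0$ on $\Omega\times\mathbb R$, and satisfies*
$$
\sup_{|x-x_0|\le\delta,\ t\in I}|\omega|\ge\delta^{-1},\qquad\mathcal W\le\delta,\qquad
\mathcal E\le\begin{cases}\delta,&\alpha<1,\\ C(\Omega),&\alpha=1.\end{cases}
$$

The proof has two stages. We use cylindrical coordinates $(r,\theta,z)$ with $z=x_3$, and call a field *poloidal* if it has the form $v_r(r,z)e_r+v_z(r,z)e_z$. Let $V^s$ be the space of divergence-free poloidal fields in $H^s(\mathbb R^3)$.

### 2.2. Transport stage

The following is proved in Section 3.

**Proposition 2.2.** *Let $L\ge1$. For every sufficiently small $\rho>0$ there is a smooth poloidal solution $(u,f)$ of (2.1) on $[0,1]$, with $u(0)=0$ and with $f$ compactly supported in $\{z\le-L\}\times(0,\rho^{2\alpha})$, such that:*

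1. *$\mathcal E\le C_L\rho^{4-4\alpha}$, and $\mathcal W\to0$ as $\rho\to0$;*
2. *$\|u(t)\|_{H^4}\to0$ as $\rho\to0$, for each fixed $t\in(0,1]$;*
3. *for each $\delta\in(0,1)$ there is $c>0$ such that, for all small $\rho$,*
$$
\sup\{|\omega(x,t)|:\ r\le\delta,\ |z|\le\delta,\ 0\le t\le2\rho^{2\alpha}\}\ge c\,\rho^{1-2\alpha}.
$$

### 2.3. Erasing stage

The following is proved in Section 4.

**Proposition 2.3.** *Let $L\ge1$, $0<T_0\le1$ and $\eta>0$. If $u_0\in V^\infty$ and $\|u_0\|_{H^4}$ is sufficiently small, there is a smooth poloidal solution $(u,f)$ of (2.1) on $[0,\infty)$ with $u(0)=u_0$ such that:*

1. *$f=0$ for $|x|\le L$, and $f=0$ for $t$ near $0$;*
2. *$u=f=0$ for $t\ge T_0$;*
3. *$\sup_t\big(\|u\|_{H^4}+\|f\|_{H^4}\big)\le\eta$.*

*Proof of Proposition 2.1.* After translating and shrinking $I$, we may assume that $x_0=0$ and $I=[0,2T_0]$ with $T_0\le1$. Put $L=1+\operatorname{diam}\Omega$, so that $\Omega\subset\{|x|<L\}$.

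On $[0,T_0]$ use the solution of Proposition 2.2. For small $\rho$, its value at $T_0$ is small enough for Proposition 2.3, which continues it to zero on $[T_0,2T_0]$. The force vanishes near $T_0$, so the resulting solution is smooth.

The second stage contributes $O(\eta)$ to $\mathcal E$ and $\mathcal W$. Apply part 3 of Proposition 2.2 with $\delta/2$, and choose first $\eta$ and then $\rho$ small. ∎

### 2.4. Proof of Theorems 1.2 and 1.3

**Choice of targets.** We choose points $x_n\in\Omega$ and pairwise disjoint compact intervals $I_n\subset(0,T)\setminus K$. This is done in generations $k=1,2,\dots$, each containing finitely many pairs.

The intervals of the earlier generations have positive distance from $K$, and $K$ has empty interior. Hence for each $t_0\in K$ there is a compact interval in $(t_0-1/k,t_0)\cap(0,T)$ which avoids both $K$ and the earlier intervals. The same interval works for all points of $K$ near $t_0$, so finitely many intervals serve all of $K$.

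Inside each of them choose one subinterval for each point of a finite $1/k$-net of $\Omega$, with all these subintervals disjoint. Generation $k$ then has two properties:

- **(a)** Its intervals lie within distance $1/k$ of $K$.
- **(b)** For each $(x_0,t_0)\in\Omega\times K$, it contains a pair with $|x_n-x_0|\le1/k$ and $I_n\subset(t_0-1/k,t_0)$.

**The solution.** Let $(u_n,f_n)$ be given by Proposition 2.1 for $x_n$, $I_n$ and a number $\delta_n\le4^{-n}\delta_0$, where $\delta_0\in(0,1)$. Set
$$
u=\sum_nu_n,\qquad B=-\nabla\times u,\qquad f=-g=\sum_nf_n .
$$
The time supports are disjoint, so each partial sum solves (2.1).

By the bounds on $\mathcal W$ and $\mathcal E$, the series for $u$ converges in $C_tL^2$ and is bounded in $L^\infty_tH^1$. The series for $f$ converges in $L^1_tL^2$. The series for $B$ converges in $L^2_{t,x}$, since $\|\omega_n\|_{L^2_{t,x}}^2\lesssim\delta_n$. Hence $(u,B)$ is a weak solution with zero initial data.

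By (a), the sums are locally finite away from $K$, which gives conclusion 2. By (b) and the lower bound in Proposition 2.1, every point of $\Omega\times K$ is singular.

**The case $\alpha<1$.** Now $\mathcal E(u_n,f_n)\le4^{-n}\delta_0$. So the series for $u$ converges in $C_tH^1\cap L^2_tH^{1+\alpha}$, and conclusion 1 holds if $\delta_0$ is small.

The integrability conditions on $u$ and $B$ in Definition 1.1 follow by summation. By (2.2), $p\in L^2_tL^6+L^2_{t,x}$.

Every space-time term in (1.2) is therefore the integral of an $L^1$ function of time. On $I_n$ this function is the corresponding one for the smooth solution $(u_n,-\omega_n)$, and outside $\bigcup I_n$ it vanishes. Smooth solutions satisfy (1.2), so summing over $n$ gives (1.2) for $(u,B)$. This proves Theorem 1.2.

**The case $\alpha=1$.** Choose the $\delta_n$ inductively so that, in addition,
$$
\delta_n\max_{j<n}\|\nabla\omega_j\|_{L^\infty_{t,x}}\le4^{-n}.
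$$
Given $\lambda>0$, let $n$ be the first index with $\|\nabla\omega_n\|_{L^\infty_{t,x}}>\lambda$. If there is none, the set below is empty. Otherwise, Chebyshev's inequality gives
$$
\lambda^2\big|\{|\nabla B|>\lambda\}\cap(\Omega\times(0,T))\big|
\le\|\nabla\omega_n\|_{L^2_{t,x}}^2+\lambda|\Omega|^{1/2}\sum_{j>n}\|\nabla\omega_j\|_{L^1_tL^2}.
$$
The first term is at most $C(\Omega)$, and $\lambda\delta_j\le4^{-j}$ for $j>n$. This proves Theorem 1.3. ∎

## 3. Transport step

### 3.1. The scalar equation and local theory

Let $u\in V^\infty$. Then $\omega=w(r,z)\,x^\perp$, where $x^\perp=(-x_2,x_1,0)$. We regard $w$ as a function of $y=(y',z)\in\mathbb R^4\times\mathbb R$, with $r=|y'|$. The following standard identities are recalled in Appendix A:

$$
\Lambda^{2\alpha}(w\,x^\perp)=(\Lambda_y^{2\alpha}w)\,x^\perp,\qquad
\pi\|w\,x^\perp\|_{H^s(\mathbb R^3)}^2=\|w\|_{H^s(\mathbb R^5)}^2,\qquad
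\pi\|u\|_{L^2}^2=\|w\|_{\dot H^{-1}(\mathbb R^5)}^2,\tag{3.1}
$$

$$
u_r=-r\,\partial_z\Psi,\qquad u_z=2\Psi+r\,\partial_r\Psi,\qquad\Psi=(-\Delta_y)^{-1}w.\tag{3.2}
$$

Norms and integrals of $w$ and $\Psi$ are always taken on $\mathbb R^5$.

The lifted velocity $U=(-y'\partial_z\Psi,\ u_z)$ satisfies $|U|=|u|$ and $\operatorname{div}_yU=-2\partial_z\Psi$. Direct computation gives

$$
-\omega\cdot\nabla\omega=w^2(x_1,x_2,0),\qquad
-\nabla\times(\omega\cdot\nabla\omega)=\partial_z(w^2)\,x^\perp,\qquad
\nabla\times(u\cdot\nabla u)=(U\cdot\nabla_yw)\,x^\perp.\tag{3.3}
$$

Thus, if $\nabla\times f=h\,x^\perp$, the curl of (2.1) is

$$
\partial_tw+U\cdot\nabla w+\partial_z(w^2)+\Lambda^{2\alpha}w=h\qquad\text{on }\mathbb R^5.\tag{3.4}
$$

Put $M(u)=\|u\|_{L^\infty}+\|w\|_{L^\infty}$. Since $H^3(\mathbb R^5)\subset L^\infty$, we have $M(u)\lesssim\|u\|_{H^4}$.

**Lemma 3.1.** *Consider (2.1) on a time interval of length at most one, with datum in $V^\infty$ and a smooth poloidal force.*

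1. *There is a unique maximal smooth poloidal solution. It continues as long as $M(u)$ stays bounded. Its $L^\infty_tH^k$ norm is bounded in terms of $k$, $\sup M(u)$, the $H^k$ norm of the datum and $\|f\|_{L^1_tH^k}$.*
2. *Let $v$ solve the equation without $Q$, with the same datum and force. If $\|v\|_{L^\infty_tH^4}$ is small enough, then $u$ exists on the whole interval and $\|u-v\|_{L^\infty_tH^4}\lesssim\|v\|_{L^\infty_tH^4}^2$.*
3. *If $f=0$ and $M(u)\le1$ on $[t_0,t_1]$, then $\|u(t_1)\|_{H^4}\le C(t_1-t_0)\sup_{[t_0,t_1]}\|u\|_{H^1}$.*

*Proof.* For every real $s\ge1$,

$$
\|Q(u)\|_{H^{s-1}}\le C_s\,M(u)\,\|u\|_{H^s}.\tag{3.5}
$$

For the term $u\cdot\nabla u=\operatorname{div}(u\otimes u)$ this is the usual product estimate. For the other term, (3.1) and (3.3) give
$$
\|\mathbb P(\omega\cdot\nabla\omega)\|_{H^{s-1}}\lesssim\|w\|_{L^\infty}\|\omega\|_{L^2}+\|\partial_z(w^2)\|_{H^{s-2}}\lesssim\|w\|_{L^\infty}\|w\|_{H^{s-1}}.
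$$
In particular, $Q$ is a bounded quadratic map from $V^4$ to $V^3$.

For $0<t\le1$ and $\gamma\ge0$, the operator $e^{-t\Lambda^{2\alpha}}$ maps $H^{s-1}$ to $H^{s+\gamma}$ with norm $\lesssim t^{-(1+\gamma)/(2\alpha)}$. This is integrable in $t$ when $\gamma<2\alpha-1$.

With $\gamma=0$, the contraction principle for Duhamel's formula gives local existence, uniqueness and part 2. Estimate (3.5) and Gronwall's lemma with an integrable kernel give the rest of part 1.

With a fixed $\gamma\in(0,2\alpha-1)$, Duhamel's formula and (3.5) gain $\gamma$ derivatives after any positive time. Finitely many repetitions give part 3. ∎

### 3.2. The filament and its pointwise bound

Let $\kappa\ge1$. It will be fixed in Lemma 3.3, depending only on $L$ and $\alpha$. Set
$$
\tau=\rho^{2\alpha},\qquad m=\kappa\rho^{4-2\alpha},\qquad\ell(t)=(\tau+t)^{1/(2\alpha)}.
$$
Note that

$$
m\rho^{-4}\tau=\kappa,\qquad\int_0^\infty\ell^{-q}\,dt\lesssim\rho^{2\alpha-q}\quad(q>2\alpha).\tag{3.6}
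$$

Fix nonnegative smooth functions $\Gamma$, $\beta$ and $a_1$, each of integral one. The function $\Gamma$ is radial and supported in the unit ball of $\mathbb R^4$, while $\beta\in C_c^\infty(-1,0)$ and $a_1\in C_c^\infty(0,1)$. Define
$$
w_0(y)=m\rho^{-4}\,\Gamma(y'/\rho)\,\beta(z+L),\qquad a(t)=\tau^{-1}a_1(t/\tau),\qquad
f=a(t)\Big(\int_r^\infty s\,w_0(s,z)\,ds\Big)e_z .
$$
The force is smooth and supported in $\{r\le\rho,\ -L-1\le z\le-L\}$, and $\nabla\times f=a(t)\,w_0\,x^\perp$. Moreover,

$$
\|f\|_{L^1_tL^2}\lesssim\kappa\rho^{3-2\alpha},\qquad\|f\|_{L^1_tH^1}\lesssim\kappa\rho^{2-2\alpha},\qquad\|f\|_{L^2_tL^2}\lesssim\kappa\rho^{3-3\alpha}.\tag{3.7}
$$

Let $u$ be the solution of (2.1) with this force and $u(0)=0$.

**Lemma 3.2.** *If $\kappa\rho^{4/5}$ is sufficiently small, then $u$ exists on $[0,1]$ and satisfies*

$$
0\le w\lesssim m\,\ell^{-4}(1+r/\ell)^{-4-2\alpha},\qquad\|w\|_{L^1}\le e^2m,\qquad\int_0^1\|\partial_z\Psi\|_{L^\infty}\,dt\lesssim\kappa\rho^{4/5},\tag{3.8}
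$$

$$
\|\omega\|_{L^\infty}\lesssim m\ell^{-3},\qquad\|\omega\|_{L^2}\lesssim m\ell^{-2},\qquad\|u\|_{L^\infty}\lesssim m\ell^{-7/3},\qquad\|u\|_{L^2}\lesssim m\ell^{-6/5}.\tag{3.9}
$$

*The implicit constants are independent of $\rho$, $\kappa$ and $L$.*

*Proof.* Put $\sigma(t)=\|\partial_z\Psi(t)\|_{L^\infty}$ and $S(t)=\int_0^t\sigma$. We work on any interval $[0,t_1]\subset[0,1]$ on which the solution exists and $S\le1$.

*Step 1: positivity and mass.* Write (3.4) as $\mathcal Lw=a\,w_0$, where
$$
\mathcal L=\partial_t+(U+2we_z)\cdot\nabla+\Lambda^{2\alpha}.
$$
Since $\alpha\le1$, we have $\Lambda^{2\alpha}v\ge0$ at a global spatial maximum of $v$. This gives the following maximum principle for bounded classical functions: if $\mathcal Lv\le0$, $v(0)\le0$, and $\limsup_{|y|\to\infty}v\le0$ uniformly in time, then $v\le0$. Taking $v=-w$ shows that $w\ge0$.

Next, write (3.4) in divergence form:

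$$
\partial_tw+\operatorname{div}\big((U+we_z)w\big)+\Lambda^{2\alpha}w=-2(\partial_z\Psi)\,w+a\,w_0 .\tag{3.10}
$$

Regard this as a linear equation with the bounded coefficients $U+we_z$ and $\partial_z\Psi$. The kernel of $\nabla e^{-t\Lambda^{2\alpha}}$ has $L^1$ norm $Ct^{-1/(2\alpha)}$, which is integrable near $t=0$. So Duhamel's formula is uniquely solvable both in $C_tL^2$ and in $C_t(L^1\cap L^2)$, and hence $w\in C_tL^1$. Integrating (3.10) gives
$$
\|w(t)\|_{L^1}\le e^{2S(t)}m\le e^2m .
$$

*Step 2: a barrier independent of $z$.* Let $G(|y'|)$ be the kernel of $e^{-\Lambda^{2\alpha}}$ on $\mathbb R^4$. It is smooth, positive and radially decreasing, and $G(\xi)\lesssim(1+\xi)^{-4-2\alpha}$ [5]. Self-similarity of the kernel gives
$$
\Lambda^{2\alpha}G=\frac{H}{2\alpha},\qquad H(\xi):=4G(\xi)+\xi G'(\xi).
$$
Define $d(t)$ by
$$
\frac{d'}{d}=\frac1{2\alpha\,d^{2\alpha}}+\sigma,\qquad d(0)=\rho .
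$$
Then $(d^{2\alpha})'=1+2\alpha\sigma d^{2\alpha}$, so $\ell\le d\le e\,\ell$.

Let $W=e^{4S}d^{-4}G(r/d)$. On functions of $y'$ alone, the operators $\Lambda^{2\alpha}$ of $\mathbb R^5$ and of $\mathbb R^4$ agree. Also $\partial_zW=0$ and, because $\partial_rW\le0$,
$$
U\cdot\nabla W=-(\partial_z\Psi)\,r\partial_rW\ge\sigma\,r\partial_rW .
$$
Consequently
$$
\mathcal LW\ge e^{4S}d^{-4}\,H(r/d)\Big(\sigma-\frac{d'}d+\frac1{2\alpha\,d^{2\alpha}}\Big)=0 .
$$

For $t\le\tau$ we have $d\sim\rho$, so $w_0\le C_1mW$ with $C_1$ independent of $\rho$, $\kappa$ and $L$. The function $\overline W=C_1m\big(\int_0^ta\big)W$ therefore satisfies $\mathcal L\overline W\ge a\,w_0$. The maximum principle gives $w\le\overline W$, which is the first bound in (3.8).

*Step 3: closing the argument.* The kernel of $\partial_z(-\Delta_y)^{-1}$ is $O(|y|^{-4})$. Hence
$$
\sigma\lesssim\|w\|_{L^1}^{1/5}\|w\|_{L^\infty}^{4/5}\lesssim m\,\ell^{-16/5}.
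$$
By (3.6), $S\lesssim\kappa\rho^{4/5}$, so in fact $S\le\frac12$.

The bounds (3.9) follow from $|\omega|=rw$ and the inequalities
$$
\|\omega\|_{L^2}^2\lesssim\|w\|_{L^1}\|w\|_{L^\infty},\qquad
\|u\|_{L^\infty}\lesssim\|\omega\|_{L^\infty}^{1/3}\|\omega\|_{L^2}^{2/3},\qquad
\|u\|_{L^2}\lesssim\|w\|_{L^{10/7}} .
$$
The second comes from the Biot–Savart law. The third comes from (3.1) and the embedding $L^{10/7}(\mathbb R^5)\subset\dot H^{-1}$.

Thus $M(u)$ stays bounded. Lemma 3.1 and a continuity argument extend the solution and the estimates to $[0,1]$. ∎

### 3.3. The filament reaches the target

We do not need to describe the front of the filament. It is enough to show that a fixed fraction of its mass crosses the plane $z=0$.

**Lemma 3.3.** *There is $\kappa=\kappa(L,\alpha)$ for which part 3 of Proposition 2.2 holds.*

*Proof.* Below, $o(\cdot)$ refers to $\rho\to0$ with $L$, $\kappa$ and $\delta$ fixed.

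Let $\zeta(z)$ be smooth with $\zeta'$ compactly supported. Since $w\in C_t(L^1\cap L^\infty)$, we may test (3.10) with $\zeta$. For $0\le t\le2\tau$ this gives

$$
\int\zeta\,w(t)\,dy=\Big(\int_0^ta\Big)\int\zeta\,w_0\,dy+\int_0^t\!\!\int\zeta'\,w^2\,dy\,ds+o(m).\tag{3.11}
$$

Indeed, by Lemma 3.2 the omitted terms are at most
$$
C_\zeta\,m\int_0^{2\tau}\big(1+\|u\|_{L^\infty}+\|\partial_z\Psi\|_{L^\infty}\big)dt\lesssim C_\zeta\,m\,\big(\tau+\kappa\rho^{5/3}+\kappa\rho^{4/5}\big).
$$

We use three nondecreasing test functions:

- $\zeta_-$ rises from $0$ to $1$ on $[-L-2,-L-1]$;
- $\zeta_+$ rises from $0$ to $1$ on $[-\delta,\delta]$;
- $\zeta_0$ takes values in $[0,L+5]$ and satisfies $\zeta_0'\ge1$ on $[-L-2,1]$.

We claim that, for a suitable $\kappa$ and all small $\rho$,

$$
\int_0^{2\tau}\!\!\int\zeta_+'\,w^2\,dy\,dt\ge\frac m4 .\tag{3.12}
$$

Suppose not. On the support of $w_0$ we have $\zeta_-=1$ and $\zeta_+=0$. So for $\tau\le t\le2\tau$, identity (3.11) gives
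$$
\int\zeta_-w\ge m-o(m),\qquad\int\zeta_+w\le\frac m4+o(m).
$$
Hence the slab $\Sigma=\{-L-2\le z\le1\}$ carries mass at least $2m/3$.

By (3.8), the mass in $\Sigma\cap\{r>R\rho\}$ is at most $C(L+3)R^{-2\alpha}m$. This is at most $m/6$ for some $R$ depending only on $L$ and $\alpha$. The Cauchy–Schwarz inequality on $\Sigma\cap\{r\le R\rho\}$ then yields
$$
\int_\Sigma w^2\,dy\ge c_L\,m^2\rho^{-4}\qquad(\tau\le t\le2\tau),
$$
where $c_L>0$ is independent of $\kappa$ and $\delta$. Now (3.11) with $\zeta_0$, together with (3.6), gives
$$
(L+5)e^2m\ge\int\zeta_0\,w(2\tau)\ge c_L\kappa\,m-o(m).
$$
This is false for $\kappa=1+2e^2(L+5)/c_L$. With this choice, (3.12) holds.

Let $\lambda$ be the supremum of $|\omega|=rw$ over $r\le\delta$, $|z|\le\delta$, $t\le2\tau$. In the region $r\le\delta$ we use $w^2\le\lambda w/r$ and (3.8). In the region $r>\delta$ we use (3.8) alone. For $|z|\le\delta$ and $t\le2\tau$ we obtain
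$$
\int_{\mathbb R^4}w^2\,dy'\lesssim\lambda\,m\rho^{-1}+m^2\rho^{-4}(\rho/\delta)^{4+4\alpha}.
$$
Inserting this into (3.12) gives $m/4\le C\tau\lambda\,m\rho^{-1}+o(m)$. Hence $\lambda\ge c\rho/\tau=c\rho^{1-2\alpha}$. ∎

### 3.4. Proof of Proposition 2.2

Fix $\kappa$ as in Lemma 3.3. Constants may now depend on $L$. It remains to prove parts 1 and 2.

The energy identity for (1.1) reads
$$
\frac12\frac d{dt}\|u\|_{H^1}^2+\|\Lambda^\alpha u\|_{H^1}^2=(f,u)+(\nabla\times f,\omega).
$$
Together with (3.7), it gives

$$
\|u\|_{L^\infty_tH^1}^2+\|u\|_{L^2_tH^{1+\alpha}}^2\lesssim\|f\|_{L^1_tH^1}^2\lesssim\rho^{4-4\alpha}.\tag{3.13}
$$

By (3.9) and (3.6),
$$
\int_0^1\|\omega\|_{L^4}^4\,dt\lesssim m^4\int_0^\infty\ell^{-10}\,dt\lesssim\rho^{6-6\alpha}.
$$
With $q=2\alpha/(2\alpha-1)$, the same bounds give
$$
\int_0^1\|\omega\|_{L^\infty}^q\|\omega\|_{L^2}^2\,dt\lesssim m^{q+2}\rho^{2\alpha-3q-4}\lesssim\rho^{4-4\alpha}.
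$$
Since $\|\omega\|_{H^{1/2}}^2\le\|\omega\|_{L^2}^{2-1/\alpha}\|\omega\|_{H^\alpha}^{1/\alpha}$, Hölder's inequality yields
$$
\int_0^1\|\omega\|_{L^\infty}\|\omega\|_{H^{1/2}}^2\,dt
\le\Big(\int_0^1\|\omega\|_{L^\infty}^q\|\omega\|_{L^2}^2\,dt\Big)^{1/q}\Big(\int_0^1\|\omega\|_{H^\alpha}^2\,dt\Big)^{1/(2\alpha)}\lesssim\rho^{4-4\alpha}.
$$
Combining these estimates with (3.7) gives $\mathcal E\lesssim\rho^{4-4\alpha}$.

We turn to $\mathcal W$. By (3.9) and (3.7),
$$
\|u\|_{L^\infty_tL^2}\lesssim\rho^{14/5-2\alpha}\to0,\qquad\|f\|_{L^1_tL^2}\to0 .
$$
By (3.13), $\int_0^\rho\|\omega\|_{H^\alpha}\,dt\lesssim\rho^{1/2}$. On $[\rho,1]$ the force vanishes, so the energy identity and (3.9) give
$$
\int_\rho^1\|\omega\|_{H^\alpha}\,dt\lesssim\|u(\rho)\|_{H^1}\lesssim\rho^{4-2\alpha-1/\alpha}\le\rho .
$$
Thus $\mathcal W\to0$, and part 1 is proved.

Finally, fix $t\in(0,1]$. For small $\rho$ the force vanishes on $[t/2,t]$, and on this interval Lemma 3.2 gives $M(u)+\|u\|_{H^1}\le C_t\,m\to0$. Part 2 now follows from part 3 of Lemma 3.1. ∎

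**Remark 3.4.** The force only serves to create the filament. Lemmas 3.2 and 3.3 hold with the same proofs if $f=0$ and $w(0)=w_0$; one replaces $\int_0^ta$ by $1$. So for $\frac12<\alpha<1$ the *unforced* system has smooth solutions of arbitrarily small energy, with $B(0)$ supported outside $\Omega$, for which $|B|$ exceeds any given value inside $\Omega$ within an arbitrarily short time.

## 4. Erasing step

### 4.1. Control of low frequencies

We use Kovrijkine's quantitative form of the Logvinenko–Sereda theorem [18], applied to the exterior of a ball: *for each $R>0$ there is $C$ such that every $v\in L^2(\mathbb R^3)$ with Fourier support in $\{|\xi|\le N\}$, $N\ge1$, satisfies*

$$
\|v\|_{L^2(\mathbb R^3)}\le e^{CN}\|v\|_{L^2(|x|>R)}.\tag{4.1}
$$

Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $0$ for $|x|\le L$ and to $1$ for $|x|\ge L+1$. Let $P_N=\mathbb P\,\mathbf 1_{\{\Lambda\le N\}}$.

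The operator $A_N=P_N\chi$ maps the Hilbert space $P_NV^0$ to itself and is self-adjoint there. By (4.1), it is bounded below by $e^{-2CN}$. Hence there is $C_0=C_0(L)\ge1$ such that

$$
\|A_N^{-1}\|\le e^{(C_0-1)N}.\tag{4.2}
$$

Let $v_0\in V^\infty$ and $0<T'\le1$. Set $\vartheta(t)=(2/T')\,a_1(2t/T')$ and

$$
f(t)=-\vartheta(t)\,\chi\,A_N^{-1}e^{-t\Lambda^{2\alpha}}P_Nv_0 .\tag{4.3}
$$

This force is poloidal, vanishes for $|x|\le L$, and has compact time support in $(0,T'/2)$. Absorbing powers of $N$ into $e^N$, we get from (4.2)

$$
\|f\|_{L^1_tH^k}\le C_k\,e^{C_0N}\|v_0\|_{L^2},\qquad
\|\partial_t^if\|_{H^k}\le C_{i,k}\,(T')^{-i-1}e^{C_0N}\|v_0\|_{L^2}.\tag{4.4}
$$

Let $v$ solve $\partial_tv+\Lambda^{2\alpha}v=\mathbb Pf$ with $v(0)=v_0$. By the definition of $A_N$,
$$
P_Nv(t)=\Big(1-\int_0^t\vartheta\Big)e^{-t\Lambda^{2\alpha}}P_Nv_0 .
$$
So for $t\ge T'/2$, the field $v$ has no frequencies below $N$ and evolves freely. Therefore
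$$
\|v\|_{L^\infty_tH^4}\lesssim e^{C_0N}\|v_0\|_{H^4},\qquad
\|v(T')\|_{H^4}\lesssim e^{C_0N-N^{2\alpha}T'/2}\|v_0\|_{H^4}.
$$

If $e^{C_0N}\|v_0\|_{H^4}$ is small, part 2 of Lemma 3.1 applies. The solution $u$ of (2.1) with datum $v_0$ and force (4.3) then exists on $[0,T']$ and satisfies

$$
\begin{aligned}
\|u\|_{L^\infty_tH^4}&\lesssim e^{C_0N}\|v_0\|_{H^4},\\
\|u(T')\|_{H^4}&\lesssim e^{C_0N-N^{2\alpha}T'/2}\|v_0\|_{H^4}+e^{2C_0N}\|v_0\|_{H^4}^2 .
\end{aligned}\tag{4.5}
$$

The implicit constants do not depend on $N$ or $T'$.

### 4.2. Proof of Proposition 2.3

For $j\ge1$ set
$$
t_j=T_0\Big(1-\frac1j\Big),\qquad T_j=t_{j+1}-t_j=\frac{T_0}{j(j+1)},\qquad N_j=\Big(\frac32\Big)^{j-1}N_1 .
$$
Since $2\alpha>1$, we can take $N_1$ so large that $N_j^{2\alpha-1}T_j\ge10C_0$ for all $j$.

Assume that $\|u_0\|_{H^4}\le e^{-6C_0N_1}$. On $[t_j,t_{j+1}]$ use the force (4.3), shifted in time, with $v_0=u(t_j)$, $N=N_j$ and $T'=T_j$. We claim that

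$$
\|u(t_j)\|_{H^4}\le e^{-6C_0N_j}\qquad\text{for all }j.\tag{4.6}
$$

If this holds for some $j$, then (4.5) applies, and for $N_1$ large
$$
\|u(t_{j+1})\|_{H^4}\le Ce^{-10C_0N_j}\le e^{-9C_0N_j}=e^{-6C_0N_{j+1}} .
$$
This proves (4.6) by induction and defines a smooth solution on $[0,T_0)$.

By (4.4) and (4.5), on $[t_j,t_{j+1}]$ we have

$$
\|u\|_{H^4}\lesssim e^{-5C_0N_j},\qquad\|\partial_t^if\|_{H^k}\le C_{i,k}\,T_j^{-i-1}e^{-5C_0N_j}.\tag{4.7}
$$

In particular, $\|u\|_{H^4}+\|f\|_{H^4}\le\eta$ if $N_1$ is large.

It remains to check smoothness at $T_0$. On $[t_j,t_{j+1}]$ we have $T_0-t\ge T_0/(j+1)$. So by (4.7), both $\|u\|_{H^4}$ and every $\|\partial_t^if\|_{H^k}$ tend to zero faster than any power of $T_0-t$.

By part 1 of Lemma 3.1, every $H^k$ norm of $u$ is bounded on $[0,T_0)$. By interpolation, every such norm also tends to zero faster than any power of $T_0-t$. Equation (2.1) gives the same for all time derivatives of $u$.

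Hence the extension of $(u,f)$ by zero to $t\ge T_0$ is a smooth solution. ∎

## Appendix A. Proof of (3.1) and (3.2)

Since $dx=2\pi r\,dr\,dz$ and $dy=2\pi^2r^3\,dr\,dz$, the map $w\mapsto\sqrt\pi\,w\,x^\perp$ is unitary. It takes the functions in $L^2(\mathbb R^5)$ which are radial in $y'$ onto the axisymmetric azimuthal fields in $L^2(\mathbb R^3)$.

For $w=e^{-r^2/(4s)}\psi(z)$ with $s>0$, direct computation gives
$$
e^{t\Delta_x}(w\,x^\perp)=\Big(\frac s{s+t}\Big)^2e^{-r^2/(4(s+t))}\,(e^{t\partial_z^2}\psi)\,x^\perp=(e^{t\Delta_y}w)\,x^\perp .
$$
Such functions span a dense subspace. So the map intertwines the two heat semigroups and, by the spectral theorem, all functions of the two Laplacians. Together with $\|u\|_{L^2}=\|\Lambda^{-1}\omega\|_{L^2}$, this gives (3.1).

It also gives $u=\nabla\times(-\Delta)^{-1}\omega=\nabla\times(\Psi x^\perp)$, first when the Fourier support of $w$ avoids the origin, and then in general by approximation. Written in components, this is (3.2).
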